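\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[left=2.5cm,right=2.5cm,top=2cm,bottom=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Ass}[Thm]{Assumption}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\allowdisplaybreaks

\begin{document}

\title{Optimal strong order of the semi-implicit Euler--Maruyama scheme for Dyson particle systems, uniformly in the number of particles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

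\begin{abstract}
We study the semi-implicit Euler--Maruyama scheme with $n$ steps for $d$ Dyson particles with a common smooth drift, in the mean-field scaling. In the whole non-colliding range $\beta\ge1$, the mean absolute error per particle at the terminal time is $O(n^{-1}\log^c n)$, with a constant that depends neither on $d$ nor on the initial gaps. For $0<\beta<1$ the uniform order is $(1+\beta)/2$. Both orders are optimal, and for $\beta\ge1$ a logarithmic factor is unavoidable.\\
\textbf{2020 Mathematics Subject Classification}: 60H35; 65C30; 60B20\\
\textbf{Keywords}: semi-implicit scheme $\cdot$ Dyson Brownian motion $\cdot$ dimension-free error bound
\end{abstract}

\section{Introduction}

For $d\ge2$ and $\beta>0$, consider the system of stochastic differential equations
\begin{equation}\label{sde0}
\mathrm{d}X_i(t)=\Big\{\frac1d\sum_{j\ne i}\frac1{X_i(t)-X_j(t)}+b(X_i(t))\Big\}\rd t+\sqrt{\frac2{\beta d}}\rd W_i(t),\qquad i=1,\dots,d,
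\end{equation}
in the closure of $\Delta_d=\{x\in\real^d:x_1<\dots<x_d\}$. Here $W$ is a standard $d$-dimensional Brownian motion with respect to a filtration $(\F_t)$. The choice $b=0$ gives Dyson's Brownian motion \cite{Dy}, and a linear $b$ gives the Dyson--Ornstein--Uhlenbeck process. The scaling is that of random matrix theory, in which the particles occupy a bounded region as $d\to\infty$. Collisions are excluded exactly when $\beta\ge1$.

Li and Menon \cite{LM} simulated \eqref{sde0} with a tamed explicit scheme and observed stability for time steps of order $d^{-2}$. Ngo and Taguchi \cite{NT} introduced, for a larger class of systems, a semi-implicit scheme that stays in $\Delta_d$. They proved strong order $1/2$ in $L^p$ if the gaps have inverse moments of order $3p$, and order $1$ if they have inverse moments of order $4p\ge8$ \cite[Theorems 2.8 and 2.9]{NT}. With their moment bounds, order $1$ for \eqref{sde0} requires $\beta\ge6d$. Conditions on $\beta$ that do not involve $d$ were obtained in \cite{NT2,DN,DNT}. For instance, \cite{DNT} provides inverse moments of all orders below $\beta-1$, so the criterion of \cite{NT} is met for $\beta>9$. The constants in these error bounds depend on $d$ and on the initial gaps. For the stronger repulsion $|x|^{-a}$ with $a>1$, Johnston and Monmarch\'e \cite{JM} obtained order $1$ for a tamed scheme, with a constant polynomial in $d$.

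When $d=2$ and $b=0$, the squared gap is a Cox--Ingersoll--Ross process. Implicit schemes for this process were analysed in \cite{DNS,Al,NS}. The lower bound of Hefter and Jentzen \cite{HJ} rules out any order above $(1+\beta)/2$ when $\beta<1$. For recent work on optimal rates in this scalar problem, see \cite{Obs} and its references.

Our purpose is to remove the dependence on $d$, together with all conditions on $\beta$ and on the gaps. For the scheme $X^{(n)}$ of \cite{NT} and initial positions in a fixed bounded interval, we prove
\[
\frac1d\sum_{i=1}^d\e\big|X_i(T)-X_i^{(n)}(T)\big|\le C\,\frac{(\log n)^c}{n}\Big(1+\frac nd\Big)^{(1-\beta)_+/2}
\]
with $C$ independent of $d$. In particular, for every $\beta>0$, about $d^{1+\varepsilon}$ steps make the error much smaller than the typical spacing $1/d$.

The one-sided Lipschitz property of the drift, on which the earlier proofs rest, only shows that local errors do not grow. We show that they decay: their main part is a sum of equal and opposite displacements of pairs of particles, and the repulsion smooths out such displacements. Several of our tools are borrowed. The random walk representation of the linearised flow is familiar from \cite{EY}, and the method of characteristics from \cite{HL,Bo}. The two-particle exclusion process of Section \ref{S4} appears in the eigenvector moment flow of Benigni \cite{Be}. Comparison of gaps for the continuous dynamics is used by Tsai \cite{Ts}. Lemma \ref{couple} is a probabilistic form of the modulus of continuity method of \cite{KNV}, and the energy estimate in Section \ref{large} is of the type in \cite{NSV}.

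Section \ref{S2} states the error bounds and derives them from two kinds of estimates. The first kind concerns the gaps and is proved in Section \ref{S3}. The second is the smoothing property of the flow, proved in Section \ref{S4}.

\section{Approximation uniformly in the number of particles}\label{S2}

We fix $\beta,R,T>0$ and work under the following conditions.

\begin{Ass}\label{ass}
\begin{enumerate}
\item[(A1)] $X(0)$ is a deterministic point of $\overline{\Delta}_d\cap[-R,R]^d$.
\item[(A2)] $b\in C^2(\real)$, and $|b(0)|$, $\|b'\|_\infty$, $\|b''\|_\infty$ are at most $R$.
\end{enumerate}
\end{Ass}

By \cite{CL}, equation \eqref{sde0} has a unique continuous strong solution in $\overline\Delta_d$ with $\int_0^T|X_i-X_j|^{-1}\rd t<\infty$ a.s.\ for all $i\ne j$.

\subsection{The scheme and its rate of convergence}

Write $x_{ij}=x_i-x_j$ and $f_i(x)=\sum_{j\ne i}1/x_{ij}$, and let $b$ act on vectors coordinatewise. By \cite[Proposition 2.2]{NT}, for every $s>0$ and $a\in\real^d$ the equation $y-sf(y)=a$ has exactly one solution $y\in\Delta_d$. The scheme starts from $X^{(n)}(0)=X(0)$ and is defined at the times $s_k=kT/n$ by
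\[
X^{(n)}(s_{k+1})=X^{(n)}(s_k)+\Big\{\frac1df\big(X^{(n)}(s_{k+1})\big)+b\big(X^{(n)}(s_k)\big)\Big\}\frac Tn+\sqrt{\frac2{\beta d}}\,\big\{W(s_{k+1})-W(s_k)\big\}.
\]
Put $\Err(n,d)=d^{-1}\sum_i\e|X_i(T)-X^{(n)}_i(T)|$.

\begin{Thm}\label{main}
There are an absolute constant $c$ and a constant $C=C(\beta,R,T)$ such that, for all $n,d\ge2$,
\[
\Err(n,d)\le C\,\frac{(\log n)^c}{n}\Big(1+\frac nd\Big)^{(1-\beta)_+/2}.
\]
\end{Thm}

For very large systems we can identify the logarithmic factor.

\begin{Thm}\label{main2}
There is $C=C(\beta,R,T)$ such that $\Err(n,d)\le Cn^{-1}\log n$ for all $n\ge2$ and $d\ge n^2$. If $b=0$ and $X(0)=0$, then also $\Err(n,d)\ge C^{-1}n^{-1}\log n$ for all $n\ge C$ and $d\ge n^2$.
\end{Thm}

\begin{Rem}
The order in Theorem \ref{main} is optimal for every $\beta$. For $b=0$ and $X(0)=0$,
\[
\sup_{d\ge2}\Err(n,d)=n^{-\min\{1,(1+\beta)/2\}+o(1)}.
\]
For $\beta\ge1$ the lower bound is Theorem \ref{main2}. For $\beta<1$ we use the main theorem of \cite{HJ}: if $\mathrm dS=a\rd t+\varsigma\sqrt S\rd B$ with $S(0)\ge0$ and $0<2a<\varsigma^2$, then every function of $B(s_1),\dots,B(s_n)$ is at $L^1$-distance at least $C^{-1}n^{-2a/\varsigma^2}$ from $S(T)$. For $d=2$ this applies to $S=(X_2-X_1)^2$, with $2a/\varsigma^2=(1+\beta)/2$. The exact and numerical gaps have uniformly Gaussian tails by Lemma \ref{stab} below. Hence $\Err(n,2)\ge C^{-1}n^{-(1+\beta)/2}/\log n$ for large $n$.
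\end{Rem}

\begin{Rem}
We measure the error in $L^1$ at the terminal time, whereas \cite{NT} uses the $L^p$-norm of the maximum over the grid. We do not obtain bounds uniform in $d$ for that stronger norm, nor for the unequal interactions and general diffusion matrices allowed in \cite{NT}. We also do not determine the best exponent $c$ when $d<n^2$.
\end{Rem}

\subsection{Scaling and stability}

Replace $X(t)$ by $\sqrt{d/T}\,X(Tt)$, rescale $b$ and $W$ accordingly, and keep the same letters. With $\sigma^2=2/\beta$, $h=1/n$ and $t_k=kh$, the equation and the scheme become
\begin{gather}
\mathrm dX=\{f(X)+b(X)\}\rd t+\sigma\rd W,\qquad 0\le t\le1,\label{sde}\\
Y^{k+1}-hf(Y^{k+1})=Y^k+hb(Y^k)+\sigma\{W(t_{k+1})-W(t_k)\}.\label{scheme}
\end{gather}
For some $\Lambda=\Lambda(R,T)$ we have $\|X(0)\|_\infty,|b(0)|\le\Lambda\sqrt d$, $|b'|\le\Lambda$ and $|b''|\le\Lambda/\sqrt d$. Moreover,
\[
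\Err(n,d)=\sqrt T\,d^{-3/2}\,\e\|X(1)-Y^n\|_1 .
\]
The letter $C$ denotes constants depending only on $\beta,R,T$. We write $\Phi_{s,t}$ for the flow of \eqref{sde} and $\gap(x)=\min_i x_{i+1,i}$. A \emph{solution} is a solution of \eqref{sde} or of \eqref{scheme} from any starting point. In the second case all times are grid times. A solution is \emph{noiseless} if $\sigma$ is replaced by $0$.

For $x,y\in\Delta_d$ and $v=x-y$ we have
\begin{equation}\label{ids}
f_i(x)-f_i(y)=-\sum_{j\ne i}\frac{v_i-v_j}{x_{ij}y_{ij}},\qquad
f_{[ij]}(x):=\frac{f_i(x)-f_j(x)}{x_{ij}}=\frac2{x_{ij}^2}-\sum_{l\ne i,j}\frac1{x_{il}x_{jl}}.
\end{equation}
Thus $Df=-H$, where $(H(x)v)_i=\sum_{j\ne i}v_{ij}/x_{ij}^2$. If $\varphi$ is nondecreasing, then
\begin{equation}\label{triple}
\sum_{i<j}\varphi(x_{ji})f_{[ij]}(x)\ge2\sum_{i<j}\frac{\varphi(x_{ji})}{x_{ji}^2}.
\end{equation}
Indeed, three particles with successive distances $A,B$ contribute
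\[
\frac{(A+B)\varphi(A+B)-A\varphi(A)-B\varphi(B)}{AB(A+B)}\ge0
\]
to the difference of the two sides. For $\varphi=1$ there is equality, that is, $\|f(x)\|_2^2=2\sum_{i<j}x_{ij}^{-2}$.

\begin{Lem}\label{stab}
Let $Z,Z'$ be solutions of the same equation with the same noise. Let $\bar Z$ be its noiseless solution started from $Z(0)$. For $t\le1$:
\begin{enumerate}
\item[(a)] $\|Z(t)-Z'(t)\|_r\le e^{\Lambda t}\|Z(0)-Z'(0)\|_r$ for $1\le r\le\infty$;
\item[(b)] $\e\|Z(t)-\bar Z(t)\|_2^2\le Cdt$, and $\p(\sup_{s\le t}\|Z(s)-\bar Z(s)\|_\infty>a\sqrt t)\le2de^{-a^2/C}$ for $a>0$;
\item[(c)] $\|\bar Z(t)-p\|_\infty\le C\{\|Z(0)-p\|_\infty+t\|f(p)+b(p)\|_\infty\}$ for $p\in\Delta_d$.
\end{enumerate}
For \eqref{sde}, the same holds if $\sigma$ is replaced by a predictable process $\sigma_t\in[0,\sigma]$.
\end{Lem}

\begin{proof}
For convex $\varphi$, \eqref{ids} gives $\sum_i\varphi'(x_i-y_i)\{f_i(x)-f_i(y)\}\le0$, and hence
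\begin{equation}\label{res}
\sum_i\varphi(x_i-y_i)\le\sum_i\varphi\big(x_i-hf_i(x)-y_i+hf_i(y)\big).
\end{equation}
So the singular drift can be discarded, for both equations, when we estimate a sum of convex functions of the coordinate differences. Taking powers for $\varphi$ gives (a), (c) and the first part of (b); in (c) we regard $p$ as a solution with the additional force $-f(p)-b(p)$. For the second part of (b), the process
\[
e^{-\lambda^2\sigma^2s/2}\sum_i\cosh\big(\lambda e^{-\Lambda s}(Z_i(s)-\bar Z_i(s))\big)
\]
is a supermartingale. Apply the maximal inequality and optimise in $\lambda$.
\end{proof}

The vector $\mathbf p$ of zeros of the Hermite polynomial $H_d$ satisfies the classical relations $f(\mathbf p)=\mathbf p$ and $\|\mathbf p\|_\infty\le\sqrt{2d+1}$. Part (c) with $p=\mathbf p$ gives
\begin{equation}\label{size}
\|\bar Z(t)\|_\infty\le C(\|Z(0)\|_\infty+\sqrt d).
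\end{equation}
In particular $\Err(n,d)\le C$. We may therefore assume from now on that $n\ge n_0(\beta,R,T)$ is large.

\subsection{Key estimates}\label{key}

Except in Proposition \ref{nash} and Section \ref{large}, we assume $d\le n^2$. Put $L=\log n$. We write $A\prec B$ if $|A|\le L^cB$ for an absolute constant $c$ and all large $n$, and $A\approx B$ if $A\prec B$ and $B\prec A$. A quantity is \emph{negligible} if it is $O(n^{-a})$ for every $a$, uniformly in $d$, indices, times and admissible starting points. An event holds \emph{with high probability} (w.h.p.) if its complement has negligible probability. We freely intersect polynomially many such events, and we use the Markov property to apply estimates from random starting points. Define
\[
\alpha=\min\{\beta,1\},\qquad\Theta=\Big(1+\frac nd\Big)^{(1-\alpha)/2},\qquad g_k=\sqrt{\frac{t_k}d},\qquad\mu_i^k=\frac1{g_k}+\max_{j\ne i}\frac1{|Y^k_{ij}|}.
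\]
Note that $g_k\ge\sqrt h$ exactly when $k\ge d$.

\begin{Prop}\label{gaps}
\begin{enumerate}
\item[(i)] W.h.p., $\min\{g_k,\sqrt h\}\prec\gap(Y^k)$ for $1\le k\le n$.
\item[(ii)] W.h.p., for $d\le k\le n$ we have $|i-j|/|Y^k_{ij}|\prec\mu_i^k$, and $\|Y^{k'}-Y^k\|_\infty\prec\sqrt{t_{k'}-t_k}$ whenever $0\le t_{k'}-t_k\le2g_k^2$.
\item[(iii)] For $d\le k\le n$ there are a deterministic $k^*\in[d,k]$ with $t_k-t_{k^*}\le g_{k^*}^2$ and random variables $\hat\mu_i^k$ such that $\mu_i^k\le\hat\mu_i^k$ w.h.p.\ and $\e[(\hat\mu_i^k)^2\mid\F_{t_{k^*}}]\prec\Theta/g_k^2$.
\item[(iv)] Let $Z$ solve \eqref{sde} with $\|Z(0)\|_\infty\le L^2\sqrt d$ and $\gap(Z(0))\ge g$, where $n^{-10}\le g\le\min\{\sqrt h,d^{-1/2}\}$. Then w.h.p.
\[
\int_0^h\frac{\mathrm ds}{|Z_{ij}(s)|}\prec\frac{\min\{h/g,\sqrt{dh}\}}{|i-j|}\qquad(i\ne j).
\]
\end{enumerate}
\end{Prop}

For an antisymmetric array $q$, let $(\dv q)_i=\sum_{j\ne i}q_{ij}$. The next result says that perturbations of this form decay like $1/t$.

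\begin{Prop}\label{smooth}
Let $A=L^a$, where $a\ge1$ is an absolute constant. For $t\in[h,1]$ and $p\in\Delta_d$ with $\|p\|_\infty\le A\sqrt d$, there are numbers $K_i=K_i(p,t)\ge0$, Borel in $p$, with $\sum_iK_i\prec\sqrt d/t$ and the following property. If $x,x'\in\overline\Delta_d$ are within sup-distance $A\max\{\sqrt t,d^{-1/2}\}$ of $p$ and $x'-x=\dv q+u$, then
\[
\e\|\Phi_{0,t}(x')-\Phi_{0,t}(x)\|_1\le\sum_{i\ne j}|q_{ij}|\big\{(|x_{ij}|+|x'_{ij}|)K_i+\varepsilon_n\big\}+C\|u\|_1,
\]
where $\varepsilon_n$ is negligible.
\end{Prop}

\begin{Prop}\label{nash}
Let $\bar J_t(x)$ be the derivative at $x\in\Delta_d$ of the noiseless flow of \eqref{sde}. For all $d$, $w\in\real^d$ and $0<t\le1$,
\[
\|\bar J_t(x)H(x)w\|_2\le Ct^{-1/2}\langle w,H(x)w\rangle^{1/2}.
\]
\end{Prop}

\subsection{The case $d\le n^2$}

\begin{proof}[Proof of Theorem \ref{main} for $d\le n^2$]
By Lemma \ref{stab}(a) we may add $n^{-10}(1,\dots,d)$ to $X(0)$. So we assume $\gap(X(0))\ge n^{-10}$.

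\emph{Step 1: a corrected scheme.} The local error has a centred part of size $h^{3/2}$, which is too large to be summed in absolute value. We accumulate it in a corrector and release it slowly. For $l\ge d$ let $\tau^l_{ij}=\min\{|Y^l_{ij}|,g_l\}^2$ and
\[
\xi^l_{ij}=\frac{\sigma}{(Y^l_{ij})^2}\int_{t_l}^{t_{l+1}}\{W_{ij}(t_{l+1})-W_{ij}(s)\}\rd s,\qquad
\zeta^l_i=\sigma b'(Y^l_i)\int_{t_l}^{t_{l+1}}\{W_i(s)-W_i(t_l)\}\rd s.
\]
Put
\[
\chi^k_{ij}=\sum_{d\le l<k}\Big(1-\frac{t_k-t_{l+1}}{\tau^l_{ij}}\Big)_+\xi^l_{ij},\qquad\psi^k=\sum_{d\le l<k}\zeta^l,
\]
and define the $\F_{t_k}$-measurable point $V^k\in\Delta_d$ by
\begin{equation}\label{V}
V^k-hf(V^k)=Y^k-hf(Y^k)+\dv\chi^k+\psi^k.
\end{equation}
Then $V^k=Y^k$ for $k\le d$. With $D_k=\|\Phi_{t_{k+1},1}(V^{k+1})-\Phi_{t_k,1}(V^k)\|_1$ we have
\[
\|X(1)-Y^n\|_1\le\sum_{k<n}D_k+\|V^n-Y^n\|_1 .
\]
We shall prove
\begin{equation}\label{goal}
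\e D_k\prec\frac{\Theta h^2\sqrt d}{g_{k+1}^2(1-t_k)}=\frac{\Theta h^2d^{3/2}}{t_{k+1}(1-t_k)},\qquad\e\|V^n-Y^n\|_1\prec\Theta hd^{3/2}.
\end{equation}
Summing over $k$ then gives the theorem.

Lemma \ref{min}(c) below, with $(m,r)=(d,\infty)$, gives
\[
1/\gap(Y^k)\le2dn\big(1+2\sigma\|W(t_k)-W(t_{k-1})\|_\infty\big).
\]
Together with Lemma \ref{stab}, \eqref{res} and \eqref{size}, this shows that the random variables in \eqref{goal} have polynomially bounded second moments. We may therefore discard $\F_{t_{k+1}}$-measurable events of negligible probability when estimating $\e D_k$. All pathwise bounds below hold w.h.p.

For fixed $k$ write $Z(s)=\Phi_{t_k,s}(V^k)$, $x=Z(t_{k+1})$, $x'=V^{k+1}$ and $t=1-t_{k+1}$. Integrals are over $[t_k,t_{k+1}]$. Proposition \ref{smooth} will be applied conditionally on $\F_{t_{k+1}}$; its terms containing $\varepsilon_n$ are negligible. By \eqref{size} and Lemma \ref{stab}(b), the positions and the values of $b$ that occur are $\prec\sqrt d$.

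\emph{Step 2: the steps $k<d$.} Let $\delta=h/g_{k+1}$, so that $\delta\ge\max\{\sqrt h,h\sqrt d\}$. We have $x'-x=\dv q+u$ with
\[
q_{ij}=\frac h{Y^{k+1}_{ij}}-\int\frac{\mathrm ds}{Z_{ij}},\qquad u=hb(Y^k)-\int b(Z)\rd s .
\]
By Proposition \ref{gaps}(i) and (iv), each term of $q_{ij}$ is $\prec\delta/|i-j|$; for $k=0$ we use $\delta=\sqrt{dh}$. The equations then show that $Z(s)$ and $Y^{k+1}$ are within sup-distance $\prec\delta$ of $Y^k$. Since $q_{ij}Y^{k+1}_{ij}=\int(Z_{ij}-Y^{k+1}_{ij})Z_{ij}^{-1}\rd s$, we obtain
\[
|q_{ij}|(|x_{ij}|+|x'_{ij}|)\prec\frac{\delta^2}{|i-j|},\qquad u_i\prec h\delta .
\]
If $t>0$, divide the segment from $x$ to $x'$ into equal pieces of length at most $\sqrt t$. Apply Proposition \ref{smooth} to each piece, with $p$ its midpoint, and add the results. This gives $\e D_k\prec\delta^2\sqrt d/t+dh\delta\prec\delta^2\sqrt d/(1-t_k)$. If $t=0$, then $D_k\prec d\delta=hd^{3/2}$. In both cases the first bound in \eqref{goal} holds.

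\emph{Step 3: size of the correction.} Let $k\ge d$, and write $y_{ij}=|Y^k_{ij}|$ and $\mu_i=\mu_i^k$. By Proposition \ref{gaps},
\begin{equation}\label{mu}
\sqrt h\prec y_{ij},\qquad\sum_{j\ne i}\frac1{y_{ij}}\prec\mu_i,\qquad\sqrt d\le\mu_i\prec h^{-1/2}.
\end{equation}
Fix $i\ne j$, and call $l\in[d,k)$ active if $t_k-t_{l+1}<\tau^l_{ij}$. This event belongs to $\F_{t_l}$. For active $l$ we have $t_k-t_l\le\tau^l_{ij}+h\le2g_l^2$, and hence $g_k^2\le2g_l^2$. Proposition \ref{gaps}(i) and (ii) give $y_{ij}^2+(t_k-t_l)\prec(Y^l_{ij})^2$. Thus $\tau^k_{ij}\prec\tau^l_{ij}$, and
\begin{equation}\label{var}
\sum_{l\text{ active}}\frac{h^3}{(Y^l_{ij})^4}\prec h^2\int_0^{2g_k^2}\frac{\mathrm ds}{(y_{ij}^2+s)^2}\le\frac{2h^2\tau^k_{ij}}{y_{ij}^4}.
\end{equation}

Given $\F_{t_l}$, the variable $\xi^l_{ij}$ is centred Gaussian with variance at most $Ch^3/(Y^l_{ij})^4$. Both $\chi^k_{ij}$ and $\chi^{k+1}_{ij}-\chi^k_{ij}-\xi^k_{ij}$ are sums of the active $\xi^l_{ij}$ with $\F_{t_l}$-measurable coefficients. These coefficients are bounded by $1$ and by $h/\tau^l_{ij}$, respectively. A sum of conditionally centred Gaussian terms with total conditional variance $v$ is w.h.p.\ at most $L\sqrt{v+n^{-100}}$ in absolute value on $\{v\le n^{100}\}$. This follows from the exponential martingale inequality on each dyadic range of $v$. Therefore \eqref{var}, and the same argument for $\psi^k$, give
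\begin{equation}\label{chi}
\chi^k_{ij}\prec\frac h{y_{ij}},\qquad\chi^{k+1}_{ij}-\chi^k_{ij}-\xi^k_{ij}\prec\frac{h^2}{y_{ij}^2(\tau^k_{ij})^{1/2}}\le\frac{h^2\mu_i}{y_{ij}^2},\qquad\psi^k_i\prec h.
\end{equation}

By \eqref{mu}, $(\dv\chi^k+\psi^k)_i$ and $hf_i(Y^k)$ are $\prec h\mu_i\prec\sqrt h$. So \eqref{res} gives $\|V^k-Y^k\|_\infty\prec\sqrt h$. Since $\sqrt h\prec\gap(Y^k)$, Lemma \ref{min}(c) applies to \eqref{V} with $m\prec1$ and $r\approx a\approx\sqrt h$. It yields $\sqrt h\prec\gap(V^k)$, and hence $|V^k_{ij}|\approx y_{ij}$. Using \eqref{V} once more, we find
\begin{equation}\label{VY}
V^k_i-Y^k_i\prec h\mu_i,\qquad\pi^k_{ij}:=\frac h{V^k_{ij}}-\frac h{Y^k_{ij}}\prec\frac{h^2(\mu_i+\mu_j)}{y_{ij}^2}.
\end{equation}
For $k=n$, this and Proposition \ref{gaps}(iii) prove the second bound in \eqref{goal}.

\emph{Step 4: the steps $d\le k<n$.} Since $\|Y^{k+1}-Y^k\|_\infty\prec\sqrt h$, we have $|Y^{k+1}_{ij}|\approx y_{ij}$ and $\mu^{k+1}_i\approx\mu_i$. Proposition \ref{gaps}(iv) gives $\int|Z_{ij}|^{-1}\rd s\prec\sqrt h/|i-j|$, so $\|Z(s)-Y^k\|_\infty\prec\sqrt h$. Consequently
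\[
\int\frac{\mathrm ds}{|Z_{ij}|}\le\frac h{y_{ij}}+\frac1{y_{ij}}\int\frac{|Z_{ij}-Y^k_{ij}|}{|Z_{ij}|}\rd s\prec\frac h{y_{ij}}.
\]
With \eqref{mu} and \eqref{VY}, the two equations now give
\begin{equation}\label{exp}
\begin{split}
Z_i(s)-Y^k_i-\sigma\{W_i(s)-W_i(t_k)\}&\prec h\mu_i,\\
Y^{k+1}_i-Y^k_i-\sigma\{W_i(t_{k+1})-W_i(t_k)\}&\prec h\mu_i.
\end{split}
\end{equation}
Apply the identity $1/w=1/y-(w-y)/y^2+(w-y)^2/(y^2w)$ with $y=Y^k_{ij}$, once for $w=Y^{k+1}_{ij}$ and once for $w=Z_{ij}(s)$. We obtain
\begin{equation}\label{loc}
\frac h{Y^{k+1}_{ij}}-\int\frac{\mathrm ds}{Z_{ij}}+\xi^k_{ij}\prec\frac{h^2(\mu_i+\mu_j)}{y_{ij}^2}.
\end{equation}

By \eqref{V}, $x'-x=\dv q+u$, where
\[
q_{ij}=\frac h{Y^{k+1}_{ij}}-\int\frac{\mathrm ds}{Z_{ij}}+\chi^{k+1}_{ij}-\chi^k_{ij}+\pi^{k+1}_{ij}-\pi^k_{ij},\qquad u=hb(Y^k)-\int b(Z)\rd s+\zeta^k.
\]
Estimates \eqref{chi}, \eqref{VY} and \eqref{loc} show that $q_{ij}\prec h^2(\mu_i+\mu_j)/y_{ij}^2$. We combine this with Proposition \ref{gaps}(ii), and we use \eqref{exp} and Taylor's formula for $u$. The result is
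\[
|q_{ij}|(|x_{ij}|+|x'_{ij}|)\prec\frac{h^2(\mu_i^2+\mu_j^2)}{|i-j|},\qquad u_i\prec h^2\mu_i .
\]
Both $x$ and $x'$ are within sup-distance $\prec g_k\le d^{-1/2}$ of $p=Y^{k^*}$. If $t>0$, apply Proposition \ref{smooth} with this $p$. The weights $K_i$ are $\F_{t_{k^*}}$-measurable, so Proposition \ref{gaps}(iii) gives
\[
\e D_k\prec\frac{\Theta h^2}{g_k^2}\cdot\frac{\sqrt d}t+\frac{\Theta h^2d}{g_k}\prec\frac{\Theta h^2\sqrt d}{g_{k+1}^2(1-t_k)}.
\]
If $t=0$, then \eqref{VY} and \eqref{exp} give $D_k\prec h\sum_i\mu_i$, so $\e D_k\prec\Theta hd^{3/2}$. This proves \eqref{goal}.
\end{proof}

\subsection{The case $d\ge n^2$}\label{large}

The following proof also covers the remaining case of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\bar X$ and $\bar Y$ be the noiseless solutions. By Lemma \ref{stab}(b), replacing $X,Y$ by $\bar X,\bar Y$ changes $\e\|X(1)-Y^n\|_1$ by at most $Cd\le Chd^{3/2}$. For the upper bound it thus suffices to show $\|\bar X(1)-\bar Y^n\|_2\le Chd\log n$. By continuity we may assume $X(0)\in\Delta_d$.

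For $t=t_k+s$ with $0\le s\le h$, define $y(t)\in\Delta_d$ and $P(t)$ by
\[
y=\bar Y^k+sP,\qquad P=f(y)+b(\bar Y^k).
\]
Lemma \ref{min}(b) with $(m,r)=(d,\infty)$ gives $\gap(y(t))\ge C^{-1}\sqrt{t/d}$. The formula for $\|f\|_2^2$ and \eqref{size} then give $\|P(t)\|_2^2\le Cd^2/t$.

Put $Q=\langle\dot y,H(y)\dot y\rangle$. Inside a step, $P=\dot y+sH(y)\dot y$ and $\dot P=-H(y)\dot y$, so $\frac{\mathrm d}{\mathrm dt}\|P\|_2^2\le-2Q$. At a grid time, $\|P\|_2$ increases by a factor of at most $1+\Lambda h$. Hence
\begin{equation}\label{Q}
\int_t^1Q(r)\rd r\le Cd^2/t .
\end{equation}
The defect of $y$ is
\[
\dot y-f(y)-b(y)=-sH(y)\dot y+b(\bar Y^k)-b(y).
\]
Transport it to time $1$ by $\bar J_{1-t}(y(t))$ and integrate over $[0,1-h]$. On the last step, both $y$ and the noiseless exact solution started from $y(1-h)$ have speed at most $Cd$. Proposition \ref{nash} therefore gives
\[
\|\bar X(1)-\bar Y^n\|_2\le Chd+C\int_0^{1-h}\min\{h,t\}\sqrt{\frac{Q(t)}{1-t}}\rd t .
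\]
By \eqref{Q} and the Cauchy--Schwarz inequality, a dyadic interval $[t,2t]\subset(0,1/2]$ contributes at most $Cd\min\{h,t\}$, and $[1/2,1-h]$ contributes at most $Chd\sqrt{\log n}$. The upper bound follows.

Now let $b=0$ and $X(0)=0$. Then $\bar X(1)=\sqrt2\,\mathbf p$ and $\bar Y^k=r_k\mathbf p$, where $r_0=0$ and $r_k=r_{k-1}+h/r_k$. Since $r_k^2-r_{k-1}^2=2h-h^2/r_k^2$, we have $r_k^2\le2kh$, and therefore $2-r_n^2\ge\frac h2\log n$. Also $\|\mathbf p\|_2^2=\langle\mathbf p,f(\mathbf p)\rangle=d(d-1)/2$, so $\|\mathbf p\|_1\ge\|\mathbf p\|_2^2/\|\mathbf p\|_\infty\ge d^{3/2}/C$. Thus $\|\bar X(1)-\bar Y^n\|_1\ge C^{-1}hd^{3/2}\log n$. For large $n$ this dominates the contribution $Chd^{3/2}$ of the noise.
\end{proof}

\section{Gaps between particles}\label{S3}

This section proves Proposition \ref{gaps}.

\subsection{Bounds that hold with high probability}

Call $z$ \emph{$(m,r)$-spread} if $z_{i+m}-z_i\ge mr$ for all $i\le d-m$. Every point is $(d,\infty)$-spread. The next lemma is deterministic and holds for every $d$.

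\begin{Lem}\label{min}
\begin{enumerate}
\item[(a)] If $z\in\Delta_d$ is $(m,r)$-spread and $g=\gap(z)=z_{i+1,i}\le r/2$, then $f_{i+1}(z)-f_i(z)\ge1/(mg)$.
\item[(b)] A noiseless solution satisfies $\gap(\bar Z(t))\ge e^{-2\Lambda t}\gap(\bar Z(0))$. If it is $(m,r)$-spread on $(0,t]$, then $\gap(\bar Z(t))\ge\frac12e^{-2\Lambda t}\min\{r,\sqrt{t/m}\}$. For the scheme, unequal steps of length at most $h$ are allowed.
\item[(c)] If $z\in\Delta_d$ is $(m,r)$-spread and the successive differences of $z-hf(z)$ are at least $-a$, where $a\ge\sqrt h$, then $\gap(z)\ge\frac12\min\{r,h/(ma)\}$.
\end{enumerate}
\end{Lem}

\begin{proof}
(a) The $l$-th particle on either side of $[z_i,z_{i+1}]$ is at distance at least $lg$ from this interval. It is also at distance at least $\lfloor l/m\rfloor mr$ when $l\ge m$. By \eqref{ids},
\[
f_{i+1}-f_i\ge\frac2g-\frac2g\sum_{l<m}\frac1{l(l+1)}-\frac{4g}{mr^2}=\frac2{mg}-\frac{4g}{mr^2}\ge\frac1{mg}.
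\]

(b) Let $g,g'$ be the minimal gaps before and after a step of length $s$. Part (a) with $(d,\infty)$ gives $g'\ge(1-\Lambda s)g\ge e^{-2\Lambda s}g$. If $g'\le r/2$, it also gives $g'\ge(1-\Lambda s)g+s/(mg')$, so $g'^2\ge e^{-4\Lambda s}g^2+s/m$. The claim follows by induction. For the differential equation, use $\dot g\ge-\Lambda g$ in general and $\dot g\ge-\Lambda g+1/(mg)$ while $g\le r/2$.

(c) If $g=\gap(z)\le r/2$, then (a) gives $g(g+a)\ge h/m$. Hence $g\ge a\ge h/a$ or $g\ge h/(2ma)$.
\end{proof}

We transfer these bounds to noisy solutions by restarting the noiseless dynamics on shorter and shorter intervals. Put $h_Z=h$ if $Z$ solves \eqref{scheme}, and $h_Z=0$ if $Z$ solves \eqref{sde}.

\begin{Lem}\label{iter}
Let $0<\tau\le\min\{t,1/(4\Lambda)\}$ and $g\ge n^{-20}$. Suppose that the noiseless solution started from $Z(t-\tau)$ at time $t-\tau$ a.s.\ has gap at least $g$ on $[t-\tau/2,t]$. Then w.h.p.\ $Z(t)$ is within sup-distance $20L^2(g+\sqrt{h_Z})$ of a point with gap at least $g/L^4$.
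\end{Lem}

\begin{proof}
Let $\tau_*=25L^2g^2+h_Z$ and $\tau_0=\tau$. While $\tau_j>16\tau_*$, let $\tau_{j+1}=\sqrt{\tau_*\tau_j}$, rounded up to the grid in the case of the scheme. Then $\tau_{j+1}\le2\sqrt{\tau_*\tau_j}\le\tau_j/2$, and $\tau_{j+1}/(4\tau_*)\le\sqrt{\tau_j/(4\tau_*)}$. So the procedure stops at an index $N\le\log_2L+7$.

Let $\bar Z^j$ be the noiseless solution started from $Z(t-\tau_j)$. By Lemma \ref{stab}(b), w.h.p.\ $\|Z-\bar Z^j\|_\infty\le L\sqrt{\tau_j}$ on $[t-\tau_j,t]$ for all $j\le N$. We claim that, on this event, $\bar Z^j$ has gap at least $\gamma_j=8^{-j}g$ on $[t-\tau_j/2,t]$.

Assume the claim for some $j<N$. On $[t-\tau_{j+1},t]$ we have $\|\bar Z^{j+1}-\bar Z^j\|_\infty\le2L\sqrt{\tau_j}$. So $\bar Z^{j+1}$ is $(m,\gamma_j/2)$-spread there, with $m=\lceil8L\sqrt{\tau_j}/\gamma_j\rceil\le9L\sqrt{\tau_j}/\gamma_j$. Since $\tau_{j+1}\ge5Lg\sqrt{\tau_j}\ge m\gamma_j^2/2$, Lemma \ref{min}(b) proves the claim for $j+1$. The point $\bar Z^N(t)$ has the required properties.
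\end{proof}

Let $M=\lceil L^8\rceil$. For $g\le d^{-1/2}$, call $z\in\overline\Delta_d$ \emph{$g$-regular} if $z_{i+M}-z_i\ge g$ for all $i\le d-M$ and $\|z\|_\infty\le L^3\sqrt d$. Cutting such a point at every gap of length at least $g/M$ divides the indices into \emph{clusters} of at most $M$ elements.

\begin{Lem}\label{window}
Let $Z(0)$ be $g$-regular. For each $s\le2g^2$, w.h.p.\ $\sup_{r\le s}\|Z(r)-Z(0)\|_\infty\le M^2\sqrt s$. Moreover, w.h.p.\ the following holds throughout $[0,g^2/M^7]$. Different clusters of $Z(0)$ stay at distance at least $g/(2M)$, and for $i,i'$ in a cluster $\mathcal C$,
\begin{equation}\label{ext}
\sum_{j\notin\mathcal C}\frac1{|Z_{ij}|}\prec\frac1g,\qquad\sum_{j\notin\mathcal C}\frac1{Z_{ij}Z_{i'j}}\le\kappa:=\frac{16M^3}{g^2}.
\end{equation}
\end{Lem}

\begin{proof}
Let $a=\sqrt s/(2M)\le g/M$ and $p_i=\max_{j\le i}\{Z_j(0)+(i-j)a\}$. Then $\gap(p)\ge a$, and regularity gives $\|p-Z(0)\|_\infty\le Ma$. Thus
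\[
s\|f(p)+b(p)\|_\infty\le Cs(L/a+L^3\sqrt d)\le CML\sqrt s.
\]
Lemma \ref{stab}(b) and (c) give the first assertion. For $s=g^2/M^7$ the displacement is at most $g/(4M)$. So the $l$-th cluster on either side of $\mathcal C$ stays at distance at least $lg/(2M)$, which gives \eqref{ext}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gaps}(i), (ii) and (iv)]
Apply Lemma \ref{iter} to the scheme at $t=t_k$, with the largest admissible $\tau$. Lemma \ref{min}(b) allows $g=g_k/C$. Hence w.h.p.\ $Y^k$ is $(m,r)$-spread with $m\prec1+\sqrt h/g_k$ and $r\approx g_k$. The successive differences of the right side of \eqref{scheme} are w.h.p.\ at least $-L\sqrt h$. Now Lemma \ref{min}(c) gives (i).

If $k\ge d$, the same application of Lemma \ref{iter} shows that $Y^k$ is w.h.p.\ $g_k$-regular. This gives the first bound in (ii), by treating $|i-j|\le2M$ and $|i-j|>2M$ separately. The second bound is Lemma \ref{window}.

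For (iv) let $g(s)=\max\{g,\sqrt{s/d}\}$. By Lemma \ref{min}(b) and Lemma \ref{iter} with $\tau=s$, the point $Z(s)$ is w.h.p.\ $g(s)$-regular for each $s\le h$. Cover $[0,h]$ by the intervals with endpoints $r_0=0$ and $r_{l+1}=r_l+g(r_l)^2/M^7$. There are polynomially many of them, they lie in $[0,2h]$, and $g(r_{l+1})\le2g(r_l)$. We claim that w.h.p.
\[
\int_{r_l}^{r_{l+1}}\frac{\mathrm ds}{Z_{i+1,i}}\prec g(r_l)\prec\int_{r_l}^{r_{l+1}}\frac{\mathrm ds}{g(s)}.
\]
If $i$ and $i+1$ lie in different clusters of $Z(r_l)$, this follows from Lemma \ref{window}. If both lie in $\mathcal C$, add the equations of the particles $j\in\mathcal C$ with $j>i$. The forces inside $\mathcal C$ sum to $\sum_{j'\le i<j}1/Z_{jj'}\ge1/Z_{i+1,i}$. The displacements, the Brownian increments, and the integrals of $b$ and of the forces from other clusters are all $\prec g(r_l)$. This proves the claim.

Summing over $l$ gives (iv) for neighbours. For $i<j$, use $(j-i)^2/Z_{ji}\le\sum_{i\le l<j}1/Z_{l+1,l}$.
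\end{proof}

\subsection{A conditional inverse moment}

We compare each cluster with a small autonomous system started from the origin.

\begin{Lem}\label{comp}
Let $\kappa\ge0$, $\mathcal T(z)=(1+\kappa h)z-hf(z)$ and $y,u\in\Delta_m$. If the vector $\mathcal T(y)-\mathcal T(u)$ is nondecreasing, then so is $v=y-u$.
\end{Lem}

\begin{proof}
Otherwise choose $i<l$ maximising $v_i-v_l>0$. Then $v_j\le v_i$ for $j\le l$, and $v_j\ge v_l$ for $j\ge i$. Put $c_{ij}=1/(y_{ij}u_{ij})$ and $c_{ii}=0$. By \eqref{ids}, the $i$-th coordinate of $\mathcal T(y)-\mathcal T(u)$ minus its $l$-th coordinate equals
\[
(1+\kappa h)(v_i-v_l)+h\sum_j\{c_{ij}(v_i-v_j)+c_{lj}(v_j-v_l)\}.
\]
Every summand is nonnegative, because $c_{ij}\ge c_{lj}$ for $j<i$ and $c_{lj}\ge c_{ij}$ for $j>l$. So the expression is positive, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gaps}(iii)]
Let $N=\lfloor k/(2M^7d)\rfloor$ and $k^*=k-N$. If $N=0$, then $g_k\prec\sqrt h$, and (i) allows a deterministic $\hat\mu_i^k\prec1/g_k$. Assume $N\ge1$ and put $g=g_{k^*}$. Then $k^*\ge k/2\ge d$, $Nh\le g^2/M^7$ and $Nh\approx g^2\approx g_k^2$.

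Condition on $\F_{t_{k^*}}$. We may assume that $Y^{k^*}$ is $g$-regular, setting $\hat\mu^k=0$ otherwise. For a cluster $\mathcal C$ of $Y^{k^*}$ with at least two elements, define $U^l\in\real^{\mathcal C}$ by
\[
U^0=0,\qquad\mathcal T(U^{l+1})=(1-\Lambda h)U^l+\nu^l=:S^l .
\]
Here $\mathcal T$ is formed with the particles of $\mathcal C$ only and with $\kappa$ from \eqref{ext}. The variable $\nu^l_i$ is $\sigma\{W_i(t_{k^*+l+1})-W_i(t_{k^*+l})\}$, replaced by $0$ if its absolute value exceeds $L\sqrt h$.

By \eqref{ext} and $|b'|\le\Lambda$, w.h.p.\ the vector
\[
\mathcal T(Y^{k^*+l+1}|_{\mathcal C})-(1-\Lambda h)Y^{k^*+l}|_{\mathcal C}-\nu^l
\]
is nondecreasing for every $l<N$. By Lemma \ref{comp} and induction, the gaps of $Y^k|_{\mathcal C}$ are w.h.p.\ at least those of $U^N$. The same lemma, applied to the starting points $U^1$ and $0$, shows that $U^l_{ji}$ is stochastically increasing in $l$ for $i<j$. Also, $\langle u,f(u)\rangle\le M^2/2$ implies $\|U^{l+1}\|_2^2\le\|S^l\|_2^2+M^2h$. Hence
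\begin{equation}\label{U2}
\e\|U^l\|_2^2\le CM^2Nh\le g^2\qquad(l\le N).
\end{equation}

Let $r_0=L^2\sqrt h\le r\le2$, $F(y)=\int_0^y(v+r)^{-\alpha}\rd v$ and $\Psi(u)=\sum_{i<j}F(u_{ji})$. The function $\Psi$ is concave, and $yF'(y)$ is nondecreasing on $(0,\infty)$. By \eqref{triple},
\[
\Psi(U^{l+1})\ge\Psi(S^l)+h\sum_y\Big\{\frac2{y(y+r)^\alpha}-\kappa y^{1-\alpha}\Big\},
\]
where $y$ runs over the distances $U^{l+1}_{ji}$, $i<j$.

The variables $\nu^l_{ji}$ are symmetric and bounded by $r/2$. Their variance is at most $2\sigma^2h$, and their fourth moment is at most $Ch^2$. We expand $F$ to fourth order at $(1-\Lambda h)U^l_{ji}$, and use $\alpha\sigma^2\le2$, $Ch\le r^2$ and $hr^{-1-\alpha}\le g^{1-\alpha}$. This gives
\[
\e[\Psi(S^l)\mid U^l]\ge\Psi(U^l)-h\sum_y\Big\{\frac2{(y+r)^{1+\alpha}}+\frac r{(y+r)^{2+\alpha}}+C(y+g)^{1-\alpha}\Big\},
\]
where $y$ now runs over the $U^l_{ji}$. Add the two inequalities, sum over $l<N$, and use
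\[
\frac2{y(y+r)^\alpha}-\frac2{(y+r)^{1+\alpha}}\ge\frac{2r}{(y+r)^{2+\alpha}}.
\]
By \eqref{U2}, Jensen's inequality and $\kappa Nh\le1$, we obtain
\[
h\sum_{l=1}^N\sum_{i<j}\e\frac r{(U^l_{ji}+r)^{2+\alpha}}\le CM^2\big\{F(2g)+hr^{-1-\alpha}+g^{1-\alpha}\big\}\prec g^{1-\alpha}.
\]

By stochastic monotonicity, the term $l=N$ is the smallest. So $\e[r(U^N_{ji}+r)^{-2-\alpha}]\prec g^{-1-\alpha}$. Multiply by $r^{\alpha-1}\le h^{(\alpha-1)/2}$ and sum over $r=r_0,2r_0,4r_0,\dots\le2$. This yields
\[
\e(U^N_{ji}+r_0)^{-2}\prec1+g^{-2}(g^2/h)^{(1-\alpha)/2}\prec\Theta/g^2 .
\]
Finally, by (i), Lemma \ref{window} and the comparison above, w.h.p.
\[
\mu_i^k\prec\frac1g+\sum_{j'<j}\frac1{U^N_{jj'}+r_0},
\]
where the sum is over pairs in the cluster of $i$. The right side, multiplied by a suitable power of $L$, serves as $\hat\mu_i^k$.
\end{proof}

\section{Smoothing property of the flow}\label{S4}

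In the next two lemmas, $X$ solves \eqref{sde} with $\sigma$ replaced by a predictable process $\sigma_t\in[0,\sigma]$, and its gaps are bounded below by a positive constant. No estimate depends on that constant. Let $J_{s,t}$ be the propagator of
\[
\dot v=-H(X)v+\operatorname{diag}(b'(X))v.
\]
Its norm on each $\ell^r$ is at most $e^\Lambda$. Let $e_1,\dots,e_d$ be the standard basis, and put $E_{ij}(x)=(e_i-e_j)/x_{ij}=E_{ji}(x)$.

\subsection{Two representations of the linearised flow}

\begin{Lem}\label{couple}
For $0\le s<s+\tau\le1$,
\[
\e\big[\|J_{s,s+\tau}E_{ij}(X(s))\|_1\bigm|\F_s\big]\le\frac C{|X_{ij}(s)|+\sqrt\tau}.
\]
\end{Lem}

\begin{proof}
Take $s=0$ and $i<j$. Given $X$, let $I$ be a walk started at $i$ that jumps from $l$ to $l'$ at rate $c_{ll'}=X_{ll'}^{-2}$. By the Feynman--Kac formula, $J_{0,\tau}e_i$ is the conditional mean of $e_{I_\tau}\exp\int_0^\tau b'(X_{I_u}(u))\rd u$.

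Using Poisson clocks independent of $X$, couple $I$ with such a walk $I'$ started at $j$, as follows. Each walk jumps onto the other at rate $c_{II'}$. Both jump to a third index $l$ at rate $\min\{c_{Il},c_{I'l}\}$, and the walk nearer to $X_l$ jumps there alone at the remaining rate. After meeting they move together. Then $r=X_{I'}-X_I$ stays nonnegative.

Since $\sum_{l\ne i}c_{il}(X_l-X_i)=-f_i(X)$, the compensator of the jumps cancels the singular drift. Thus $r$ is a local martingale plus a drift bounded by $\Lambda r$, and $\e r_u\le Cr_0$.

Let $F(r,u)=r\{r^2+4(\tau-u)\}^{-1/2}$, which is concave in $r\ge0$. In It\^o's formula for $F(r_u,u)$, the second derivative term and all compensated jump terms are nonpositive. The two jumps of one walk onto the other contribute $-2r^{-2}(F-r\partial_rF)=-\partial_uF$. Since $0\le r\partial_rF\le F$, the process $e^{-\Lambda u}F(r_u,u)$ is a supermartingale. Hence $\p(I_\tau\ne I'_\tau)\le Cr_0/\sqrt\tau$.

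As $b'$ is bounded and Lipschitz,
\[
\e\|J_{0,\tau}(e_i-e_j)\|_1\le C\,\p(I_\tau\ne I'_\tau)+C\int_0^\tau\e r_u\rd u\le Cr_0/\sqrt\tau.
\]
The left side is also at most $2e^\Lambda$, and the two bounds give the lemma.
\end{proof}

For a symmetric array $a=(a_{ij})_{i\ne j}$ put
\[
(\G a)_{ij}=\sum_{l\ne i,j}\Big\{\frac{a_{lj}-a_{ij}}{X_{il}^2}+\frac{a_{il}-a_{ij}}{X_{jl}^2}\Big\}.
\]
This is the generator of a two-particle exclusion process. It is symmetric and negative semidefinite. For a function $\varphi$ on $\real$, write $\varphi_{[ij]}=\{\varphi(X_i)-\varphi(X_j)\}/X_{ij}$.

\begin{Lem}\label{pair}
Let $\lambda_{ij}=b_{[ij]}+\frac12\{b'(X_i)+b'(X_j)\}$, and let $a$ solve
\begin{equation}\label{a}
\mathrm da_{ij}=\{(\G a)_{ij}+\lambda_{ij}a_{ij}\}\rd t+\sigma_t\frac{a_{ij}}{X_{ij}}\rd W_{ij}.
\end{equation}
Put $\tilde v=\sum_{i<j}a_{ij}E_{ij}(X)$ and $\rho_i=\frac12\sum_{j\ne i}a_{ij}b'_{[ij]}$. Then
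\[
J_{0,t}\tilde v(0)=\tilde v(t)+\int_0^tJ_{s,t}\rho(s)\rd s .
\]
If $a(0)\ge0$, then $a(t)\ge0$ and $\e\sum_{i<j}a_{ij}(t)\le C\sum_{i<j}a_{ij}(0)$.
\end{Lem}

\begin{proof}
We first check the identity
\begin{equation}\label{inter}
-HE_{ij}+f_{[ij]}E_{ij}=(\G E)_{ij}.
\end{equation}
By \eqref{ids}, the terms involving only $i$ and $j$ cancel on the left. For $l\ne i,j$ put $P=X_{il}$ and $Q=X_{jl}$, so that $X_{ij}=P-Q$. The contributions of $l$ to the two sides are
\[
\frac1{P-Q}\Big\{\frac{e_l-e_i}{P^2}-\frac{e_l-e_j}{Q^2}-\frac{e_i-e_j}{PQ}\Big\}\quad\text{and}\quad\frac{E_{lj}-E_{ij}}{P^2}+\frac{E_{il}-E_{ij}}{Q^2}.
\]
Their coefficients of $e_i$, $e_j$ and $e_l$ agree, which proves \eqref{inter}.

By It\^o's formula, $a_{ij}/X_{ij}$ has no martingale part, and
\[
\frac{\mathrm d}{\mathrm dt}\frac{a_{ij}}{X_{ij}}=\frac1{X_{ij}}\Big\{(\G a)_{ij}-f_{[ij]}a_{ij}+\frac{b'(X_i)+b'(X_j)}2a_{ij}\Big\}.
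\]
The symmetry of $\G$ and \eqref{inter} give $\dot{\tilde v}=-H\tilde v+\operatorname{diag}(b'(X))\tilde v-\rho$, which is the first claim. The numbers $a_{ij}/|X_{ij}|$ solve a linear differential system with nonnegative off-diagonal coefficients, so nonnegativity is preserved. The last claim follows by summing \eqref{a}, since $|\lambda_{ij}|\le2\Lambda$.
\end{proof}

\subsection{Decay estimates}

\begin{proof}[Proof of Proposition \ref{nash}]
Normalise so that $\langle w,H(x)w\rangle=1$. Apply Lemma \ref{pair} with $\sigma_t=0$ and $a_{ij}(0)=w_{ij}/x_{ij}$. Then $\tilde v(0)=H(x)w$ and $\sum_{i<j}a_{ij}(0)^2=1$. Since $\G$ is negative semidefinite, $\sum_{i<j}a_{ij}(t)^2\le C$. The bound $|b''|\le\Lambda/\sqrt d$ then gives $\|\rho\|_2\le C$. Thus $v(t)=\bar J_t(x)H(x)w$ satisfies $\|v-\tilde v\|_2\le C$.

We finish with Nash's argument. For $\phi=\|v\|_2^2$, the Cauchy--Schwarz inequality gives
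\[
\phi\le\sum_{i<j}a_{ij}\frac{v_{ij}}{X_{ij}}+C\sqrt\phi\le C\langle v,Hv\rangle^{1/2}+C\sqrt\phi .
\]
Hence $\dot\phi\le-2\langle v,Hv\rangle+2\Lambda\phi\le-\phi^2/C+C\phi$, and so $\phi(t)\le C/t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{smooth}]
\emph{Step 1: reduction to the linearised flow.} By continuity we may assume $x,x'\in\Delta_d$. For small $\epsilon>0$, run the solutions $X^\theta$ from the points $x+\theta(x'-x)$, $0\le\theta\le1$, with a common coefficient $\sigma_s\in\{0,\sigma\}$. The noise is switched off when $\min_\theta\gap(X^\theta)$ falls to $\epsilon$, and on again when this minimum reaches $2\epsilon$. By Lemma \ref{min}(b), all gaps stay above $e^{-2\Lambda}\epsilon$. So the family is continuous in time and differentiable in $\theta$, and the switching times do not accumulate.

In this paragraph only, $n,d,x,x'$ are fixed and $\epsilon\to0$. Choose $\gamma\in(1-\alpha,1)$. By \eqref{triple}, the drift of $\Psi=\sum_{i<j}(X^\theta_{ji})^\gamma$ is at least
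\[
\gamma\{2-(1-\gamma)\sigma^2\}\gap(X^\theta)^{\gamma-2}-\Lambda\Psi,
\]
and the factor in braces is positive. So the mean time that $\gap(X^\theta)$ spends below $3\epsilon$ is $O(\epsilon^{2-\gamma})$, uniformly in $\theta$. By Lemma \ref{stab}(a), whenever the noise is off, one of $O(1/\epsilon)$ fixed values of $\theta$ has $\gap(X^\theta)\le3\epsilon$. The mean time without noise is therefore $O(\epsilon^{1-\gamma})$. It\^o's formula and the monotonicity of $f$ now show that $X^\theta(t)\to\Phi_{0,t}(X^\theta(0))$ in $L^2$.

Since $\partial_\theta X^\theta(t)=J_{0,t}(\dv q+u)$ and $\dv q=\sum_{i<j}q_{ij}(e_i-e_j)$, it suffices to prove, for $X=X^\theta$, that
\begin{equation}\label{lin}
\e\|J_{0,t}(e_i-e_j)\|_1\le|X_{ij}(0)|(K_i+K_j)+\varepsilon_n .
\end{equation}
If $t\le1/d$, Lemma \ref{couple} gives this with $K_i=C/\sqrt t$, and then $\sum_iK_i\le C\sqrt d/t$.

Assume $t>1/d$ from now on. Put $\tau=t/2$, $\eta_*=A^2\sqrt t$ and $D=A^2\sqrt d$. Let $\bar X$ be the noiseless solution from $p$. By Lemma \ref{stab}, the event
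\[
\Omega_0=\Big\{\sup_{s\le\tau}\|X(s)-\bar X(s)\|_\infty<\eta_*/2\Big\}
\]
holds w.h.p. On it, $\|X(\tau)\|_\infty\le D$ by \eqref{size}. Fix a pair $i_0<j_0$, and let $a$ solve \eqref{a} with $a(0)$ the indicator of this pair. Then $\e\|\rho\|_1\le C/\sqrt d$. Lemma \ref{pair} on $[0,\tau]$ and Lemma \ref{couple} on $[\tau,t]$ give
\begin{equation}\label{red}
\e\big[\|J_{0,t}E_{i_0j_0}(X(0))\|_1;\Omega_0\big]\le\frac C{\sqrt d}+CA^2\,\e\Big[\sum_{i<j}\frac{a_{ij}(\tau)}{|X_{ij}(\tau)|+\eta_*};\Omega_0\Big].
\end{equation}

\emph{Step 2: a supermartingale along a characteristic.} For $\omega\in\mathbb C$ with $\im\omega\ge\eta_*$, solve backwards the deterministic equation
\[
\dot z=-\bar m+b(\re z),\qquad\bar m=\sum_l\frac1{\bar X_l-z},\qquad z(\tau)=\omega .
\]
With $\eta=\im z$ and $S=\sum_l|\bar X_l-z|^{-2}$ we have $\dot\eta=-\im\bar m=-\eta S$. So the solution exists on $[0,\tau]$, and $\eta\ge\eta_*$ there.

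Put $u_i=1/(X_i-z)$, $m=\sum_lu_l$, $w(y)=\eta/|y-z|^2$ and $w_i=w(X_i)=\im u_i$. Since $u_l-u_i=u_iu_lX_{il}$, we have $-u_i^2f_i(X)-(Hu)_i=u_i^2(m-u_i)$. The drift of $w_i$ is therefore $(Hw)_i+R_i$, where
\[
R_i=\im\big\{u_i^2\big(m-\bar m+b(\re z)-b(X_i)\big)+(\sigma_s^2-1)u_i^3\big\}.
\]
From $|u_i|^2=w_i/\eta$ and $|\im u_i^2|\,|X_i-\re z|\le2w_i$ we get
\begin{equation}\label{R}
|R_i|\le C\Gamma w_i,\qquad\Gamma:=1+\frac{|m-\bar m|}\eta+\frac1{\eta^2}.
\end{equation}

The generator $\G$ maps the array $(w_iw_j)$ to
\[
-w_j(Hw)_i-w_i(Hw)_j-(w_i-w_j)^2/X_{ij}^2.
\]
The covariation of $a_{ij}$ with $w_iw_j$ has density $\sigma_s^2a_{ij}w_iw_j\,(\log w)'_{[ij]}$, and $|(\log w)''|\le2/\eta^2$. By the symmetry of $\G$ and $a\ge0$, the process $\mathcal A=\sum_{i<j}a_{ij}w_iw_j$ thus has drift at most $C\Gamma\mathcal A$.

Until $\|X-\bar X\|_\infty$ reaches $\eta_*/2$, we have $|m-\bar m|\le\eta_*S$. Moreover $\int_0^\tau S\eta^{-1}\rd s\le1/\eta_*$ and $\tau\le\eta_*^2$. So $\int\Gamma\rd s\le3$ up to that stopping time. Optional stopping for the nonnegative supermartingale $\mathcal A\exp(-C\int\Gamma\rd s)$ gives
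\begin{equation}\label{A}
\e[\mathcal A(\tau);\Omega_0]\le Cw_{i_0}(0)w_{j_0}(0)\le C\{k_{i_0}(\omega)+k_{j_0}(\omega)\},\qquad k_i(\omega):=\frac1{|p_i-z(0)|^2}.
\end{equation}

Now apply \eqref{R} to $\bar X$ itself and sum over $i$. Since $\sum_i(Hw)_i=0$, the logarithmic derivative of $\im\bar m$ is bounded by $C(1+\eta_*^{-2})$. Therefore
\[
\eta(0)\ge\int_0^\tau\im\bar m\rd s\ge\tau\im\bar m(0)/C=\tau\eta(0)S(0)/C,
\]
that is,
\begin{equation}\label{k}
\sum_ik_i(\omega)=S(0)\le C/t .
\end{equation}

\emph{Step 3: summation over scales.} Let $\mathcal Z$ be the set of all $\omega$ with
\[
\im\omega\in\{\eta_*,2\eta_*,4\eta_*,\dots\}\cap(0,4D],\qquad\re\omega\in(\im\omega)\mathbb Z\cap[-D,D].
\]
Then $\sum_{\omega\in\mathcal Z}\im\omega\le CDL\prec\sqrt d$. For $y,y'\in[-D,D]$, some $\omega\in\mathcal Z$ has $\im\omega$ comparable to $|y-y'|+\eta_*$ and $|y-\re\omega|\le\im\omega$. Hence
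\[
\frac1{|y-y'|+\eta_*}\le C\sum_{\omega\in\mathcal Z}(\im\omega)\,\im\frac1{y-\omega}\,\im\frac1{y'-\omega}.
\]
Insert this into \eqref{red} and use \eqref{A}. Off $\Omega_0$, use $\|J_{0,t}(e_{i_0}-e_{j_0})\|_1\le2e^\Lambda$. We obtain \eqref{lin} with
\[
K_i=\frac C{\sqrt d}+CA^2\sum_{\omega\in\mathcal Z}(\im\omega)\,k_i(\omega).
\]
These numbers depend only on $p$ and $t$, and they are continuous in $p$. By \eqref{k}, $\sum_iK_i\prec\sqrt d/t$.
\end{proof}

\end{document}
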